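\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V^{-\infty}}
\newcommand{\cW}{\mathcal W^{-\infty}}
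\newcommand{\catDH}{\mathbf{DH}}
\newcommand{\preDH}{\mathbf{preDH}}
\newcommand{\Dist}{\mathbf{Dist}}

\title[The Weyl principle for distributions]{The Weyl principle for distributions and dual Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faifman attached to contact manifolds, and more generally to dual Heisenberg (DH) manifolds, generalized valuations that are compatible with embeddings, and left open the uniqueness problem in the DH category. We determine all such assignments. In dimension $2n+1$ they form a space of dimension $\binom{n+3}{3}$, whereas the original construction supplies $2n+1$ of them. No non-degeneracy is needed to define them: they exist for every hyperplane distribution, restrict to every transversal submanifold, and are computed on submanifolds of any codimension by a sum over the points of tangency. In particular, the contact valuations extend uniquely to all hyperplane distributions. For distributions of corank at least two, we prove that the only such assignments are the multiples of the Euler characteristic.
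\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Weyl \cite{weyl} discovered that the suitably normalized coefficients of the tube polynomial of a submanifold of Euclidean space depend only on the induced metric. In Alesker's theory of valuations on manifolds \cite{alesker2,alesker4}, this says that every Riemannian manifold carries a sequence of valuations, the intrinsic volumes, which is preserved by restriction along isometric embeddings. An assignment of valuations with this property is called a Weyl functor \cite{BFS2}.

In any geometry one may ask for the list of all Weyl functors. In the Riemannian case the answer follows from the theorems of Nash and Hadwiger; see also Fu and Wannerer \cite{fu_wannerer}. The pseudo-Riemannian case was settled by Bernig, Faifman and Solanes \cite{BFS1,BFS2}. The existence problem has also been studied for K\"ahler manifolds \cite{BFSW} and for Finsler manifolds \cite{faifman_wannerer}.

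Faifman \cite{faifman} found Weyl functors in a geometry with no metric. His main theorem provides generalized valuations $\phi_0,\phi_2,\dots,\phi_{2n}$ on each contact manifold of dimension $2n+1$. They are compatible with contact embeddings, they are computed on a generic hypersurface by a sum over its tangencies with the contact structure, and they span the valuations invariant under contactomorphisms. He obtained them by specializing valuations $\phi_0,\phi_1,\dots,\phi_{2n}$ defined on \emph{dual Heisenberg (DH) manifolds}. These are manifolds with a hyperplane distribution $H$ and a non-degenerate $2$-form $\omega$ on $H$ with values in $TM/H$.

This leaves two questions. The first, pointed out in \cite[\S 6.1]{faifman}, is uniqueness in the DH category, where a typical object has no symmetries and no analogue of Nash's theorem was available. The second is which distributions, besides contact structures, admit a Weyl principle. We are not aware of later work on either question. We answer the first one, and we answer the second one for the class of all distributions of any given corank.

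\subsection{Informal summary}

A DH manifold carries two forms of the same type: the given form $\omega$, and the Levi form $L$ of $H$. Faifman's valuations are built from $\omega$. We observe that his construction, by delta currents on the annihilator of $H$, accepts any tensor in $\wedge^kH^*\otimes\wedge^kH^*\otimes(TM/H)^{k}$. Tensors built from both $\omega$ and $L$ give new Weyl functors.

Most of the work goes into showing that there are no others. We embed every DH manifold locally into a homogeneous one. The isotropy group of this model is too small to finish the proof by a Hadwiger-type theorem. It is large enough to show that the leading term of any Weyl functor is a smooth function of the $1$-jet of the structure, and that this function extends smoothly to \emph{degenerate} jets. We can then rescale freely. Isotropic rescaling shows that the function is a polynomial, by the homogeneous function argument familiar from the theory of natural operators \cite{KMS}. Stretching along a vector outside $H$ shows that the leading term is supported on covectors whose kernel lies in $H$. In corank at least two there are no such covectors. In corank one, Heisenberg dilations reduce the problem to a count in classical invariant theory.

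\subsection{Main results}

We write $\cV(M)$ for the generalized valuations on $M$, and $\cW_k(M)$ for their filtration; both are recalled in section \ref{sec:valuations}. For a distribution $H\subset TM$ of corank $c$ we put $Q=TM/H$. Locally $H=\Ker\alpha$ for an $\R^c$-valued $1$-form $\alpha$, which trivializes $Q$. The Levi form $L\in\Gamma(\wedge^2H^*\otimes Q)$ is given in this trivialization by $d\alpha|_H$.

\begin{Definition}
A \emph{pre-DH manifold} is a manifold of any dimension with a hyperplane distribution $H$ and an arbitrary form $\omega\in\Gamma(\wedge^2H^*\otimes Q)$. It is a DH manifold if $\omega$ is everywhere non-degenerate.
\end{Definition}

A submanifold transversal to $H$ inherits a distribution with the same quotient $Q$, together with the restrictions of $L$ and $\omega$. We obtain categories $\catDH\subset\preDH$, and the category $\Dist_c$ of manifolds with a distribution of corank $c$. In each of them, a morphism is a transversal embedding which induces the given structure on its source.

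\begin{Definition}
A \emph{Weyl functor} on such a category assigns to each object $M$ an element $\phi^M\in\cV(M)$, so that for each morphism $i:N\to M$ the restriction $i^*\phi^M$ is defined and equals $\phi^N$.
\end{Definition}

No continuity in the structure is assumed, nor dependence on finitely many of its derivatives.

On a pre-DH manifold put
\[\Pi_{l,a}=\frac{\omega^a\wedge L^{l-a}}{a!\,(l-a)!}\in\Gamma(\wedge^{2l}H^*\otimes Q^l),\qquad 0\le a\le l.\]
A \emph{tangency} of a submanifold $F$ is a point $x$ with $T_xF\subset H_x$. At such a point $\alpha|_F$ vanishes, so it has an intrinsic derivative $A_x\in T_x^*F\otimes T_x^*F\otimes Q_x$. The tangency is \emph{non-degenerate} if $A_x$ is invertible. In that case, for $\gamma\in\wedge^kH_x^*\otimes\wedge^kH_x^*\otimes Q_x^k$ we set
\[\langle\gamma,A_x^{-1}\rangle=\sum_{|I|=|J|=k}\gamma_{IJ}\det\big((A_x^{-1})_{JI}\big).\]
Here $\gamma$ is restricted to $T_xF$, and the result is independent of the bases of $T_xF$ and $Q_x$. As in \cite{faifman}, a compact submanifold $F$, possibly with boundary, is \emph{normally transversal} if all tangencies of $F$ and of $\partial F$ are non-degenerate, and no tangency of $F$ lies on $\partial F$.

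\begin{Theorem}\label{main:existence}
Every pre-DH manifold $M$ carries canonical generalized valuations $\phi_{l;a,b}\in\cW_{2l}(M)$, $0\le a,b\le l$, with the following properties.
\begin{enumerate}
\item $\phi_{0;0,0}$ is the Euler characteristic $\chi$, and $\phi_{l;a,b}=0$ if $2l\ge\dim M$.
\item If $F$ is a closed normally transversal submanifold of even dimension and any codimension, then
\[\phi_{l;a,b}(F)=\sum_{T_xF\subset H_x}\sign(\det A_x)\,\langle\Pi_{l,a}\otimes\Pi_{l,b},A_x^{-1}\rangle.\]
\item Each $\phi_{l;a,b}$ is a Weyl functor on $\preDH$.
\item If $F$ is normally transversal of dimension $2l$, the matrix $(\phi_{l;a,b}(F))_{a,b=0}^l$ is symmetric and positive semidefinite. Its rank is at most the number of tangencies of $F$.
\item On a DH manifold, the valuations of \cite{faifman} are
\[\phi_j=\pm\sum_{j/2\le l\le j}\phi_{l;j-l,l},\]
where the sign is a matter of convention.
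\end{enumerate}
\end{Theorem}

Our principal result is that this list is complete.

\begin{Theorem}\label{main:uniqueness}
Every Weyl functor on $\catDH$ is given by a unique series
\[\sum_{l=0}^\infty\ \sum_{0\le a\le b\le l}c_{l;a,b}\,\phi_{l;a,b}\]
with constant coefficients. The same holds on $\preDH$. The restrictions of Weyl functors to the DH manifolds of dimension $2n+1$ form a space of dimension $\binom{n+3}{3}$.
\end{Theorem}

The series is finite on each manifold. Since $\binom{n+3}{3}>2n+1$ for $n\ge1$, the valuations $\phi_0,\dots,\phi_{2n}$ fail to span in every dimension $2n+1\ge3$.

The valuations $\phi_{l;0,0}$ do not involve $\omega$. On a contact manifold $\omega=L$, and item (5) above becomes $\phi_j=\pm\sum_l\binom{l}{j-l}\phi_{l;0,0}$. The next theorem thus removes the contact condition from Faifman's theorem, and shows that the condition on the corank cannot be removed.

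\begin{Theorem}\label{main:distributions}\mbox{}
\begin{enumerate}
\item Every Weyl functor on $\Dist_1$ is given by a unique series $\sum_l c_l\phi_{l;0,0}$, and is determined by its values on contact manifolds. On a given manifold, $\phi_{l;0,0}=0$ if and only if $\alpha\wedge(d\alpha)^l$ vanishes identically. In particular, $\phi_{1;0,0}=0$ if and only if $H$ is integrable.
\item For $c\ge2$, every Weyl functor on $\Dist_c$ is a constant multiple of $\chi$. This remains true on the full subcategory of distributions of step two, that is, those for which $L:\wedge^2H\to Q$ is everywhere onto.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (2) makes no claim about smaller categories, such as complex or quaternionic contact manifolds.
\end{Remark}

The role of Nash's theorem is played by the following elementary statement.

\begin{Theorem}\label{main:embedding}
There are homogeneous DH manifolds $X_N$, $N\ge1$, such that every pre-DH manifold which embeds smoothly in $\R^N$ and has trivial $Q$ admits a morphism into $X_N$.
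\end{Theorem}

\subsection{Plan of the paper}

Section \ref{sec:prelim} contains some linear algebra and a lemma on wavefront sets. In section \ref{sec:valuations} we review generalized valuations and study their leading terms. The valuations $\phi_{l;a,b}$ are constructed in section \ref{sec:construction}, where Theorem \ref{main:existence} is proved. Section \ref{sec:models} introduces the homogeneous models and proves Theorem \ref{main:embedding}. Theorems \ref{main:uniqueness} and \ref{main:distributions} are proved in section \ref{sec:classification}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Unless stated otherwise, $n$ now denotes the dimension of the manifold and $m=n-c$ the rank of $H$. The letters $I,J$ denote increasing multi-indices. On a vector space, $m_t$ is multiplication by $t$. The Schur functor of a partition $\mu$ is $S_\mu$, and $(2^k)$ is the partition with two columns of length $k$. We put
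\[d_{2l}=\binom{l+2}{2},\qquad d_{2l+1}=0.\]

\subsection{Linear algebra}

Let $\dim V=n$, and let $\varsigma$ be the symplectic form of $V\oplus V^*$. Write $\Lambda^{k,j}=\wedge^kV^*\otimes\wedge^jV$ for the forms of bidegree $(k,j)$ on $V\oplus V^*$. A form $\Theta\in\Lambda^{k,n-k}$ is \emph{primitive} if $\varsigma\wedge\Theta=0$.

\begin{Lemma}\label{lem:primitive}\mbox{}
\begin{enumerate}
\item As $\GL(V)$-modules, $\Lambda^{k,n-k}/\varsigma\wedge\Lambda^{k-1,n-k-1}\simeq S_{(2^k)}V^*\otimes\wedge^nV$.
\item If a primitive $\Theta\in\Lambda^{k,n-k}$ vanishes on $W\oplus W^\perp$ for all $W$ in a non-empty open subset of $\Gr_k(V)$, then $\Theta=0$.
\end{enumerate}
\end{Lemma}

\proof
By the Lefschetz decomposition, multiplication by $\varsigma$ is injective on $\Lambda^{k-1,n-k-1}$, and the primitive forms complement its image. We have $\wedge^{n-j}V\simeq\wedge^jV^*\otimes\wedge^nV$, and Pieri's rule gives
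\[\wedge^kV^*\otimes\wedge^kV^*\simeq S_{(2^k)}V^*\oplus(\wedge^{k-1}V^*\otimes\wedge^{k+1}V^*).\]
This proves (1), and shows that the primitive forms are an irreducible module.

In (2), $\Theta$ vanishes on $W\oplus W^\perp$ for all $W$, by analyticity. The primitive forms with this property form a submodule. It is proper, because in dual coordinates $x,\xi$ it omits $dx_1\wedge\dots\wedge dx_k\wedge d\xi_{k+1}\wedge\dots\wedge d\xi_n$. Hence it is zero.
\endproof

\begin{Lemma}\label{lem:multiplicity}
If $\dim H\ge k$, then $S_{(2^k)}H^*$ has multiplicity $d_k$ in $\Sym^k(\wedge^2H^*\oplus\wedge^2H^*)$.
\end{Lemma}

\proof
We use two classical facts \cite[Chapter I]{macdonald}. The algebra $\Sym(\wedge^2H^*)$ is the multiplicity-free sum of the $S_\mu H^*$ over the partitions $\mu$ with all columns of even length. For a rectangle $\rho$, the multiplicity of $S_\rho$ in $S_\mu\otimes S_\nu$ is one if $\mu$ and $\nu$ are complementary in $\rho$, and zero otherwise.

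So we must count the partitions with column lengths $2a\le2b\le k$ for which $k-2a$ and $k-2b$ are even. There are none if $k$ is odd, and $\binom{l+2}{2}$ if $k=2l$.
\endproof

\begin{Lemma}\label{lem:pfaffian}
Let $A$ be an invertible matrix, $L=A-A^T$, and $\beta$ an antisymmetric matrix of the same size. Then
\[\det(1+A^{-1}\beta)=\sum_{|I|=|J|\ \mathrm{even}}\Pf\big((L+\beta)_{II}\big)\Pf(\beta_{JJ})\det\big((A^{-1})_{JI}\big).\]
\end{Lemma}

\proof
The right-hand side equals $\sum_J\Pf(X_{JJ})\Pf(\beta_{JJ})$, where $X=A^{-1}(L+\beta)A^{-T}$. Up to sign this is the Pfaffian of $\left(\begin{smallmatrix}X&1\\-1&-\beta\end{smallmatrix}\right)$, by the expansion of the Pfaffian of a sum \cite{stembridge}. Its square is therefore $\det(1-X\beta)$. Since $A^{-1}LA^{-T}=A^{-T}-A^{-1}$, we have
\[1-X\beta=(1+A^{-1}\beta)(1-A^{-T}\beta),\]
and transposition shows that the two factors have equal determinants. Thus the two sides of the identity are polynomials in $\beta$ with equal squares, and both equal $1$ at $\beta=0$.
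\endproof

\subsection{Families of generalized functions}

For a closed cone $\Gamma\subset T^*Y\setminus0$, let $C^{-\infty}_\Gamma(Y)$ be the space of generalized functions with wavefront set in $\Gamma$, with H\"ormander's topology \cite[\S8.2]{hormander}. The following fact is standard.

\begin{Lemma}\label{lem:families}
Let $F_b:Y\to Y'$ be a smooth family of maps, with $b$ in an open set $B\subset\R^q$. Let $u\in C^{-\infty}(Y')$ satisfy $dF_b^*\WF(u)\subset\Gamma$ for all $b$. Then $b\mapsto F_b^*u$ is a smooth map $B\to C^{-\infty}_\Gamma(Y)$.
\end{Lemma}

\proof
By \cite[Theorem 8.2.4]{hormander}, $F^*u$ is defined on $B\times Y$, has wavefront set in $T^*B\times\Gamma$, and restricts to $F_b^*u$ on the slices. Multiply it by a cutoff function in a chart, and let $\hat w(\tau,\upsilon)$ be the Fourier transform of the result. This function has polynomial growth. It decays rapidly in a conic neighborhood of $\{\upsilon=0\}$, and on $\{\upsilon\in K\}$ for every closed cone $K$ that misses $\Gamma$ over the support. Hence $\int e^{ib\cdot\tau}\hat w(\tau,\upsilon)d\tau$ and each of its derivatives in $b$ have polynomial growth in $\upsilon$ and decay rapidly on $K$, uniformly in $b$.
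\endproof

\section{Valuation theory}\label{sec:valuations}

\subsection{Generalized valuations and their restrictions}

For the material of this subsection see \cite{alesker_integral,alesker_bernig,bernig_brocker} and the summary in \cite[\S3.1]{faifman}. Let $\pi:\PP_M=\PP_+(T^*M)\to M$ be the cosphere bundle, and $\lambda$ a local contact form on it. A form is \emph{Legendrian} if it is divisible by $\lambda$.

A smooth valuation is a functional $P\mapsto\int_{N^*P}\eta+\int_P\mu$ on compact differentiable polyhedra. Here $N^*P$ is the outer conormal cycle, and the forms $\eta\in\Omega^{n-1}(\PP_M)$, $\mu\in\Omega^n(M)$ are twisted by the orientation bundle of $M$. The space $\cV(M)$ is the dual of the space of compactly supported smooth valuations, with the weak topology. It contains the smooth valuations, and a pair $(\eta,\mu)$ of generalized forms also represents an element $\phi\in\cV(M)$. Its \emph{defining currents} are
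\[T(\phi)=D\eta+\pi^*\mu,\qquad C(\phi)=\pi_*\eta,\]
where the Rumin differential $D\eta$ is the unique Legendrian form of the type $d(\eta+\lambda\wedge\kappa)$. We omit the antipodal map that is often included in the definition of $T$.

The map $\phi\mapsto(T,C)$ identifies $\cV(M)$, with its topology, with the space of pairs of a closed Legendrian generalized $n$-form and a generalized function satisfying $\pi_*T=\pm dC$. The Euler characteristic corresponds to $(0,1)$. If $\eta$ lies in the ideal generated by $\lambda$ and $d\lambda$, then $(\eta,0)$ represents zero.

We have $\cW_0(M)=\cV(M)$. For $k\ge1$, $\phi\in\cW_k(M)$ means that $C=0$ and that $T$ has horizontal degree at least $k$, that is, $T$ lies locally in the ideal generated by $\pi^*\Omega^k(M)$. This is a closed and local condition, and $\cW_{n+1}(M)=0$. A smooth valuation represented by a form $\eta$ of horizontal degree at least $k$ lies in $\cW_k(M)$.

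Let $\cV_{\Lambda,\Gamma}(M)$ be the space of $\phi$ with $\WF(C)\subset\Lambda$ and $\WF(T)\subset\Gamma$, with H\"ormander's topology. An embedding $i:N\to M$ is \emph{transversal to $(\Lambda,\Gamma)$} if $\Lambda$ misses the conormal bundle $T_N^*M$, and $\Gamma$ misses the conormal bundles of the two submanifolds $\pi^{-1}N$ and $\PP_+(T_N^*M)$ of $\PP_M$.

\begin{Theorem}[Alesker {\cite[\S\S3.1, 3.5]{alesker_integral}}]\label{thm:alesker}
If $i$ is transversal to $(\Lambda,\Gamma)$, the restriction of smooth valuations extends to a sequentially continuous linear map $i^*:\cV_{\Lambda,\Gamma}(M)\to\cV(N)$. It acts by $C\mapsto i^*C$ and $T\mapsto(q_N)_*q_M^*T$. Here $q_M,q_N$ are the natural maps to $\PP_M,\PP_N$ from the oriented blow-up of $\pi^{-1}N$ along $\PP_+(T^*_NM)$.
\end{Theorem}

We say that $i^*\phi$ \emph{is defined} if $i$ is transversal to $(\WF(C),\WF(T))$. Restriction is local and commutes with diffeomorphisms. It preserves the filtration, because $q_M$ and $q_N$ commute with the projections to $M$.

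For a vector space $V$, let $\Val_k^{-\infty}(V)$ be the space of translation-invariant $\psi\in\cV(V)$ with $m_t^*\psi=t^k\psi$ for $t>0$. If $k\ge1$, such $\psi$ has $C=0$, and $T$ is a translation-invariant form of bidegree $(k,n-k)$ on $V\times\PP_+(V^*)$.

\subsection{The symbol of a valuation}

In a chart with values in $V$, a covector to $\PP_M$ at $(x,[\xi])$ is a pair $(\vartheta,v)\in V^*\times\Ker\xi$, acting by $(\dot x,\dot\xi)\mapsto\vartheta(\dot x)+\dot\xi(v)$. The component $v$ is its restriction to the fiber of $\pi$, and does not depend on the chart. For a linear subspace $W\subset V$, the covectors conormal to $\pi^{-1}W$ have $v=0$, and those conormal to $\PP_+(T_W^*V)$ have $v\in W\subset\Ker\xi$.

\begin{Definition}
We call $\phi\in\cV(M)$ \emph{tame} if $C(\phi)$ is smooth and $v\ne0$ for all elements of $\WF(T(\phi))$. For tame $\phi$ and $x\in M$ put
\[Z_x=\{(\xi,v):(x,\xi;\vartheta,v)\in\WF(T(\phi))\text{ for some }\vartheta\}.\]
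A subspace $W\subset T_xM$ is \emph{admissible} if no $(\xi,v)\in Z_x$ satisfies $v\in W\subset\Ker\xi$.
\end{Definition}

The wavefront set is closed, so tameness gives locally a bound $|\vartheta|\le K|v|$ on it, where we normalize $|\xi|=1$. In particular, $Z_x$ is a closed cone.

\begin{Lemma}\label{lem:admissible}
Let $\phi$ be tame and $W\subset T_xM$. Suppose that for every submanifold $N$ with $T_xN=W$, the restriction of $\phi$ to $N$ is defined near $x$. Then $W$ is admissible.
\end{Lemma}

\proof
Work in a chart centered at $x$. Suppose $(0,\xi;\vartheta,v)\in\WF(T)$ with $v\in W\subset\Ker\xi$. Since $v\ne0$, there is a symmetric bilinear form $q$ on $W$ with $q(\cdot,v)=\vartheta|_W$. Choose $e$ with $\xi(e)=1$, and let $N=\{w+\frac12q(w,w)e:w\in W\}$. A tangent vector to $\PP_+(T_N^*M)$ at $(0,\xi)$ is a pair $(\dot w,\dot\xi)$ with $\dot w\in W$ and $\dot\xi|_W=-q(\dot w,\cdot)$. All such pairs are annihilated by $(\vartheta,v)$, contrary to the assumption.
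\endproof

\begin{Proposition}\label{prop:symbol}
Let $\phi\in\cW_k(M)$ be tame, $k\ge1$. There are elements $\sigma_x\phi\in\Val_k^{-\infty}(T_xM)$, the \emph{symbols} of $\phi$, with the following properties.
\begin{enumerate}
\item If $\sigma_x\phi=0$ for all $x$, then $\phi\in\cW_{k+1}(M)$.
\item If $e:(\R^d,0)\to(M,x)$ is a germ of an embedding and $d_0e$ has admissible image, then on every ball
\[\lim_{t\to0^+}t^{-k}m_t^*e^*\phi=(d_0e)^*\sigma_x\phi.\]
\item The map $E\mapsto E^*\sigma_x\phi$ is defined and weakly smooth on the open set of linear embeddings $E:\R^d\to T_xM$ with admissible image.
\end{enumerate}
\end{Proposition}

\proof
In a chart centered at $x$ write $T=\sum_{j\ge k}T^{j}(y,\xi)$, with $T^j$ of bidegree $(j,n-j)$. By tameness and Lemma \ref{lem:families}, the coefficients are smooth functions of $y$ with values in generalized functions of $\xi$. Hence
\begin{equation}\label{eq:scaling}
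T(t^{-k}m_t^*\phi)=\sum_{j\ge k}t^{j-k}T^j(ty,\xi)\longrightarrow T^k(0,\xi)\qquad(t\to0^+).
\end{equation}
The limit is the defining current of an element $\sigma_x\phi\in\Val_k^{-\infty}(T_xM)$. It is the restriction to $\pi^{-1}(x)$ of the class of $T$ modulo forms of horizontal degree $k+1$, so it is independent of the chart. Property (1) is now clear.

Let $W$ be admissible. By compactness, $Z_x$ has a closed conic neighborhood $Z'$ containing no pair with $v\in W\subset\Ker\xi$. Put
\[\Gamma=\{(y,\xi;\vartheta,v):(\xi,v)\in Z',\ |\vartheta|\le K|v|\}.\]
The linear subspace $W$ is transversal to $(\emptyset,\Gamma)$. For large $K$, the cone $\Gamma$ contains $\WF(T)$ over a neighborhood of $y=0$.

For (2), choose the chart so that $e$ is the inclusion of $W$. The map $(y,\xi)\mapsto(ty,\xi)$ pulls $(\vartheta,v)$ back to $(t\vartheta,v)$. By Lemma \ref{lem:families}, the convergence \eqref{eq:scaling} holds in $\cV_{\emptyset,\Gamma}$ over every ball. Now apply Theorem \ref{thm:alesker}.

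For (3), let $E_0$ have image $W$, and write nearby embeddings as $E=g_EE_0$, with $g_E\in\GL(T_xM)$ smooth in $E$ and $g_{E_0}=\Id$. The wavefront set of $T(\sigma_x\phi)$ consists of covectors with $\vartheta=0$ and $(\xi,v)\in Z_x$. By Lemma \ref{lem:families}, $g\mapsto g^*\sigma_x\phi$ is a smooth map into $\cV_{\emptyset,\Gamma}$ for $g$ near $\Id$. Composing with the sequentially continuous linear map $E_0^*$ proves (3).
\endproof

\section{Valuations attached to a hyperplane distribution}\label{sec:construction}

\subsection{Constructing the valuations}

In this section $H$ has corank one. Let $M_H\subset\PP_M$ be the set of codirections annihilating $H$, and fix
\[\gamma\in\Gamma(\wedge^kH^*\otimes\wedge^kH^*\otimes Q^k).\]
The construction below extends that of \cite[\S4.2]{faifman}, which corresponds to $\gamma=\wedge^k\omega$.

Choose a local coframe $\alpha,\theta_1,\dots,\theta_m$ with $H=\Ker\alpha$. Using $\alpha$ to trivialize $Q$, write $\gamma=\sum\gamma_{IJ}\theta_I\otimes\theta_J$. The formula $\xi=\pm(\alpha-\sum p_i\theta_i)$ defines fiber coordinates $p\in\R^m$ on two open sets $U^\pm\subset\PP_M$, in which $M_H=\{p=0\}$.

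An orientation of $M$ orients the fibers of $\pi$, as the conormal cycles of points. On each of $U^\pm$ we trivialize the orientation bundle by requiring $dp=dp_1\wedge\dots\wedge dp_m$ to be positive on the fibers. Let $\iota_J$ be contraction with the vectors $\partial/\partial p_j$, $j\in J$, ordered so that $dp_J\wedge\iota_Jdp=dp$. Put
\begin{equation}\label{eq:eta}
\Theta_\gamma=\sum_{I,J}\gamma_{IJ}\,\theta_I\wedge\iota_Jdp,\qquad\eta_\gamma=\tfrac12\delta(p)\,\Theta_\gamma\quad\text{on }U^+\cup U^-,
\end{equation}
and extend $\eta_\gamma$ by zero to the rest of each fiber.

The twisted form $\delta(p)dp$ does not depend on the coframe. Along $M_H$, the vector $\partial/\partial p_j$ corresponds to $\theta_j\otimes\alpha^{-1}$ under the canonical identification of the tangent space of the fiber with $\Hom(H,Q)$. Finally, $\theta_I$ is determined by $\theta_I|_H$ modulo $\alpha$, and $\alpha$ is proportional to $\lambda$ along $M_H$. Thus a change of coframe changes $\eta_\gamma$ by a Legendrian form.

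\begin{Definition}
Let $\phi[\gamma]\in\cV(M)$ be the valuation represented locally by $(\eta_\gamma,0)$. On a pre-DH manifold, put $\phi_{l;a,b}=\phi[\Pi_{l,a}\otimes\Pi_{l,b}]$.
\end{Definition}

Let $\Gamma_H$ be the conormal bundle of $M_H$, with the zero section removed. Replacing $\delta(p)$ in \eqref{eq:eta} by $\prod_i\rho_\epsilon(p_i)$, for a standard mollifier $\rho_\epsilon$ on $\R$, we obtain locally defined smooth valuations $\phi_\epsilon[\gamma]$ in $\cW_k$. They converge to $\phi[\gamma]$ in $\cV_{\emptyset,\Gamma_H}$, since $D$ is a differential operator and $C(\phi_\epsilon[\gamma])$ is independent of $\epsilon$. In particular, $\phi[\gamma]\in\cW_k(M)$.

For $k=0$ and $\gamma=1$, the form $\eta_1$ is closed and $\pi_*\eta_1=1$. Hence $\phi[1]=\chi$.

\subsection{The local formula and the Weyl principle}

We first describe conormal cycles in $U^\pm$. Let $F$ be a $d$-dimensional submanifold whose conormal bundle meets $U^\pm$ over $x$. After a linear change of the $\theta_i$, we may assume that near $x$ the forms $\theta_1,\dots,\theta_d$ restrict to a coframe of $F$ and the remaining $\theta_i$ restrict to zero. Write $\alpha|_F=\sum_{j\le d}a_j\theta_j$. Then $N^*F\cap U^\pm$ is given over $F$ by the equations $p_j=a_j$, $j\le d$, and is oriented by
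\begin{equation}\label{eq:orientation}
(\mp1)^d\,\theta_1\wedge\dots\wedge\theta_d\wedge dp_{d+1}\wedge\dots\wedge dp_m.
\end{equation}
This is the usual orientation, for which a non-degenerate maximum of a height function contributes $+1$ to the degree of the Gauss map. Over each stratum of a differentiable polyhedron, the conormal cycle is a piece of the conormal bundle of that stratum, with the same orientation.

At a tangency of $F$ we have $da_j=\sum_iA_{ij}\theta_i$, where $A$ is the matrix of $A_x$. Thus the tangency is non-degenerate exactly when $N^*F$ is transversal to $M_H$ there. Also
\begin{equation}\label{eq:levi}
A-A^T=L|_{T_xF}.
\end{equation}
For normally transversal $F$, the value $\phi[\gamma](F)=\int_{N^*F}\eta_\gamma$ is therefore defined.

\begin{Proposition}\label{prop:local}
Let $F$ be normally transversal of dimension $d$. Then
\begin{align*}
\phi[\gamma](F)={}&\frac{1+(-1)^d}{2}\sum_{T_xF\subset H_x}\sign(\det A_x)\langle\gamma,A_x^{-1}\rangle\\
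&+\frac12\sum_{T_x\partial F\subset H_x}\sign(\det(-A^\partial_x))\langle\gamma,(A^\partial_x)^{-1}\rangle,
\end{align*}
where $A_x^\partial$ is computed for $\partial F$, with $\alpha$ positive on outward vectors.
\end{Proposition}

\proof
Over a tangency $x$ of $F$, on the tangent space of $N^*F$ at $p=0$ we have $\theta_i=\sum_{j\le d}(A^{-1})_{ji}dp_j$ for $i\le d$, and $\theta_i=0$ for $i>d$. Hence on this space
\begin{equation}\label{eq:theta}
\Theta_\gamma=\langle\gamma,A_x^{-1}\rangle\,dp.
\end{equation}
By \eqref{eq:orientation}, the form $dp$ has sign $(\mp1)^d\sign\det A$ on it. Adding the contributions of $U^+$ and $U^-$ gives the first sum. Over a tangency of $\partial F$, only the point of $M_H$ in $U^+$ belongs to $N^*F$, and near this point $N^*F$ coincides with $N^*\partial F$. This gives the second sum.
\endproof

\begin{Proposition}\label{prop:weyl}
If an embedding $i:N\to M$ is transversal to $H$, then $i^*\phi[\gamma]$ is defined and equals $\phi[i^*\gamma]$.
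\end{Proposition}

\proof
Since $M_H$ is locally a section of $\pi$, no element of $\Gamma_H$ is conormal to $\pi^{-1}N$. Since $N$ is transversal to $H$, the manifold $\PP_+(T_N^*M)$ is disjoint from $M_H$. So $i$ is transversal to $(\emptyset,\Gamma_H)$. By Theorem \ref{thm:alesker}, it suffices to prove locally that $i^*\phi_\epsilon[\gamma]=\phi_\epsilon[i^*\gamma]$.

Choose the coframe so that $\alpha,\theta_1,\dots,\theta_{m'}$ restrict to a coframe of $N$ and the remaining $\theta_i$ restrict to zero. Split $p=(p',p'')$ accordingly. Restriction of covectors to $TN$ is the map $(p',p'')\mapsto p'$. For a polyhedron $P\subset N$, the part in $U^\pm$ of its conormal cycle in $M$ is therefore the product of the corresponding part of its conormal cycle in $N$ with the space of all $p''$. By \eqref{eq:orientation} it has the product orientation.

On this product, the terms of $\Theta_\gamma$ in which $I$ or $J$ is not contained in $\{1,\dots,m'\}$ vanish. The other terms add up to $\Theta_{i^*\gamma}\wedge dp''$. Integration over $p''$ finishes the proof.
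\endproof

\begin{proof}[Proof of Theorem \ref{main:existence}]
We have seen that $\phi_{l;a,b}\in\cW_{2l}(M)$ and $\phi_{0;0,0}=\chi$. If $2l>m$ then $\Pi_{l,a}=0$. This proves (1). Item (2) is a case of Proposition \ref{prop:local}. Item (3) follows from Proposition \ref{prop:weyl}, since $\Pi_{l,a}$ commutes with restriction.

If $\dim F=2l$, the boundary terms in Proposition \ref{prop:local} vanish, and
\[\phi_{l;a,b}(F)=\sum_{T_xF\subset H_x}\frac{\Pi_{l,a}(T_xF)\,\Pi_{l,b}(T_xF)}{|\det A_x|},\]
where each summand is computed in a basis of $T_xF$. This proves (4).

For (5), let $\wedge^j\omega$ be the tensor with components $\det(\omega_{IJ})$. For a compactly supported Legendrian $n$-form $\tau$ we have
\[\int_{\PP_M}\eta_\gamma\wedge\tau=\pm\frac12\int_{M_H}\sum\gamma_{IJ}\,\theta_I\wedge\iota_J\tau.\]
When $\gamma=\wedge^j\omega$, the right-hand side is, up to sign, the functional which defines $\phi_j$ in \cite[\S4.2]{faifman}. So $\phi_j=\pm\phi[\wedge^j\omega]$.

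Apply Lemma \ref{lem:pfaffian} with $\beta=t\omega$, using \eqref{eq:levi}, and compare the coefficients of $t^j$. At every non-degenerate tangency of a hypersurface we get
\[\langle\wedge^j\omega,A_x^{-1}\rangle=\sum_{j/2\le l\le j}\langle\Pi_{l,j-l}\otimes\Pi_{l,l},A_x^{-1}\rangle.\]
By \eqref{eq:theta}, at each point of $M_H$ the form $\Theta_{\wedge^j\omega}-\sum_l\Theta_{\Pi_{l,j-l}\otimes\Pi_{l,l}}$ vanishes on a dense set of Legendrian planes, and hence on all of them. By \cite[Lemma 1.4]{bernig_brocker}, along $M_H$ it lies in the ideal generated by $\lambda$ and $d\lambda$. Its product with $\delta(p)$ thus represents zero.
\end{proof}

\subsection{Linear independence}

\begin{Lemma}\label{lem:nonzero}
Suppose $m=k=2l$ and $\gamma$ is not identically zero. Then $\phi[\gamma]\notin\cW_{2l+1}(M)$.
\end{Lemma}

\proof
If $l=0$ then $C(\phi[\gamma])=\gamma\ne0$. Let $l\ge1$, and take a small round sphere in a chart, centered at a point where $\gamma\ne0$. After rescaling the sphere to unit size, $H$ is $C^1$-close to a constant distribution. Hence the sphere has exactly two tangencies, both non-degenerate. Their contributions $\gamma/|\det A_x|$ have the same sign, so $\phi[\gamma]\ne0$.

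On the other hand, a closed $n$-form of horizontal degree $n$ is constant along the fibers of $\pi$, so it vanishes if it is supported on $M_H$. Thus $\phi[\gamma]\in\cW_{2l+1}(M)$ would force $\phi[\gamma]=0$.
\endproof

For $\kappa\in\R^l$, let $M_\kappa$ be the DH manifold $\R^{2l+1}$ with
\[\alpha=dz+\sum_{j=1}^l\kappa_jx_{2j-1}dx_{2j},\qquad\omega=\sum_{j=1}^ldx_{2j-1}\wedge dx_{2j}.\]

\begin{Corollary}\label{cor:independent}
If $\sum_{a\le b}c_{ab}\phi_{l;a,b}\in\cW_{2l+1}(M_\kappa)$ for all $\kappa\in\R^l$, then all $c_{ab}$ vanish.
\end{Corollary}

\proof
On $M_\kappa$ we have $\Pi_{l,a}=e_{l-a}(\kappa)\Pi_{l,l}$, where $e_j$ is the $j$-th elementary symmetric polynomial. By Lemma \ref{lem:nonzero}, $\sum_{a\le b}c_{ab}e_{l-a}e_{l-b}=0$. Since $e_0=1$ and $e_1,\dots,e_l$ are algebraically independent, the claim follows.
\endproof

\section{Homogeneous models}\label{sec:models}

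\subsection{The embedding theorem}

Let $Y_N=\R^{2N+1}$ be the Heisenberg group, with coordinates $z,x_i,y_i$ and invariant contact form
\[\alpha_N=dz+\frac12\sum_i(y_idx_i-x_idy_i).\]
Let $X_N=Y_N\times(\R^4)^{N^2}$, with further coordinates $u_{ij},w_{ij},s_{ij},r_{ij}$, $1\le i,j\le N$. Equip it with $H=\Ker\alpha_N$ and with the restriction to $H$ of
\[\omega_N=\sum_idy_i\wedge dx_i+\sum_{i,j}\big(e^{s_{ij}}du_{ij}\wedge dw_{ij}+ds_{ij}\wedge dr_{ij}\big).\]
This is a DH manifold. The Heisenberg translations of $Y_N$, together with the maps
\[(u,w,s,r)\mapsto(e^{-s_0}u+u_0,\ w+w_0,\ s+s_0,\ r+r_0)\]
on each factor $\R^4$, form a Lie group acting simply transitively on $X_N$. It preserves $\alpha_N$, $\omega_N$ and the forms $dr_{ij}$. We call its elements translations.

\begin{proof}[Proof of Theorem \ref{main:embedding}]
Let $M\subset\R^N$. Since $Q$ is trivial, the structure is given by global forms
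\[\alpha=\sum_ia_idx_i,\qquad\omega=\sum_{i<j}b_{ij}dx_i\wedge dx_j,\]
where $a_i,b_{ij}\in C^\infty(M)$ and $(b_{ij})$ is antisymmetric. Define $e:M\to X_N$ by keeping the coordinates $x_i$ and setting
\begin{equation}\label{eq:embedding}
\begin{gathered}
y_i=a_i,\qquad z=\tfrac12\textstyle\sum_ia_ix_i,\qquad s_{ij}=\arsinh(b_{ij}/2),\qquad r_{ij}=0,\\
u_{ij}=x_i,\qquad w_{ij}=x_j\ \ (i\ne j),\qquad w_{ii}=a_i.
\end{gathered}
\end{equation}
This is an embedding. Its $Y_N$-component is a version of the tautological map of a $1$-form into a jet space, and $e^*\alpha_N=\alpha$. In particular, $e$ is transversal to $H$.

In $e^*\omega_N$, the terms with $i=j$ cancel $\sum_ida_i\wedge dx_i$. For $i<j$, the terms indexed by $(i,j)$ and $(j,i)$ add up to $2\sinh(s_{ij})\,dx_i\wedge dx_j$. Thus $e^*\omega_N=\omega$.
\end{proof}

Applying the $Y_N$-component of \eqref{eq:embedding} to each component of an $\R^c$-valued form $\alpha$, we embed a distribution of corank $c$ with trivial $Q$ into the product $(Y_N)^c$. The product distribution has step two.

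\subsection{Wavefront sets on the models}

From now on we treat two cases in parallel, with $N\ge2$.
\begin{itemize}
\item If $c=1$, let $\mathbf C=\catDH$ and $\mathbf X_N=X_N$.
\item If $c\ge2$, let $\mathbf C$ be the category of step two distributions of corank $c$, and $\mathbf X_N=(Y_N)^c$.
\end{itemize}
In both cases, every object of dimension at most $N$ embeds locally in $\mathbf X_N$. The next proposition is what gives access to degenerate structures, since the subspaces in it need not be tangent to objects of $\mathbf C$.

\begin{Proposition}\label{prop:model}
Let $\phi$ be a Weyl functor on $\mathbf C$, and $X=\mathbf X_N$. Then $\phi^X$ is tame and $C(\phi^X)$ is constant. A subspace $W\subset T_0X$ transversal to $H_0$ is admissible, provided that, when $c=1$, all $dr_{ij}$ vanish on $W$.
\end{Proposition}

\proof
The valuation $\phi^X$ is invariant under the automorphisms of $X$, so $C(\phi^X)$ is constant. Moreover, $T=T(\phi^X)$ is annihilated by the Lie derivative along the lift to $\PP_X$ of the generator of any one-parameter group of automorphisms. This operator has scalar principal symbol. Hence every element of $\WF(T)$ annihilates the lifted vector field, see \cite[Theorem 8.3.1]{hormander}. The generators of translations span $TX$, so $\phi^X$ is tame.

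Suppose that $(\xi,v)\in Z_0$ and $v\in W\subset\Ker\xi$. Then $\Ker\xi$ is transversal to $H_0$. Call a subspace $S\subset T_0X$ \emph{good} if it is transversal to $H_0$ and, on $S\cap H_0$, the form $\omega_N$ is non-degenerate (if $c=1$) or $L$ is onto (if $c\ge2$). A submanifold tangent to a good subspace is an object of $\mathbf C$ near $0$. By Lemma \ref{lem:admissible},
\begin{equation}\label{eq:nogood}
\text{no good subspace }S\text{ satisfies }v\in S\subset\Ker\xi.
\end{equation}

Let $c\ge2$. Each non-trivial linear combination of the components of $L$ has rank at least $2N\ge4$, so it stays non-zero on the hyperplane $H_0\cap\Ker\xi$ of $H_0$. Thus $\Ker\xi$ is good, contradicting \eqref{eq:nogood}.

Let $c=1$. A line outside $H_0$ is good, so $v\in H_0$. Take $v_0\in W\setminus H_0$. If $\omega_N(v,v')\ne0$ for some $v'\in H_0\cap\Ker\xi$, then $\Span(v_0,v,v')$ is good. By \eqref{eq:nogood} this does not happen, so $\omega_N(v,\cdot)|_{H_0}$ is a multiple of $\xi|_{H_0}$.

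Now consider the linear vector field $B$ on $X_N$ given by
\[\dot z=0,\quad(\dot x_i,\dot y_i)=(y_i,-x_i),\quad(\dot u_{ij},\dot w_{ij},\dot s_{ij},\dot r_{ij})=(-w_{ij},u_{ij},0,s_{ij}).\]
Its flow preserves $\alpha_N$ and $\omega_N$. Its lift at $(0,\xi)$ is $(0,-B^*\xi)$, so $\xi(Bv)=0$. Since $Bv\in H_0$, we obtain, in terms of the coordinates of $v$,
\[0=\omega_N(v,Bv)=\sum_i(x_i^2+y_i^2)+\sum_{i,j}(u_{ij}^2+w_{ij}^2+s_{ij}^2).\]
The coordinates $z$ and $r_{ij}$ of $v$ vanish because $v\in H_0\cap W$. Hence $v=0$, contradicting tameness.
\endproof

\section{The classification of Weyl functors}\label{sec:classification}

Let $\mathcal F_k$ be the space of Weyl functors on $\mathbf C$ with $\phi^M\in\cW_k(M)$ for all $M$. Until subsection \ref{sub:end} we fix $k\ge1$, $\phi\in\mathcal F_k$ and $V=\R^n$, where $m=n-c$ is even and $m\ge\max(k,4,2c)$.

\subsection{The symbol as a function of the jet}

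If $c=1$, let $\mathcal J$ be the set of $1$-jets at $0\in V$ of pairs $(\alpha,\omega)$ of a $1$-form and a $2$-form, with $\alpha(0)\ne0$. If $c\ge2$, let $\mathcal J$ be the set of $1$-jets of $\R^c$-valued $1$-forms $\alpha$ with $\alpha(0)$ onto, and put $\omega=0$ in all formulas. We write a jet as $\mathbf j=(\alpha_0,\alpha_1,\omega_0,\omega_1)$, the index being the degree of the coefficients. The jets of objects of $\mathbf C$ form an open subset $\mathcal J^\circ\subset\mathcal J$, which is dense by our choice of $m$.

A \emph{gauge transformation} is a substitution $(\alpha,\omega)\mapsto(f\alpha,f\omega+\alpha\wedge\beta)$, where $f$ is a $\GL_c(\R)$-valued function and $\beta$ is a $1$-form, taken to be zero if $c\ge2$. It does not change the structure defined by $(\alpha,\omega)$.

\begin{Proposition}\label{prop:Psi}
There is a weakly smooth map $\Psi:\mathcal J\to\Val_k^{-\infty}(V)$, depending linearly on $\phi$, with the following properties.
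\begin{enumerate}
\item If forms with jet $\mathbf j$ make a neighborhood $U$ of $0$ an object of $\mathbf C$, then $\Psi(\mathbf j)=\lim_{t\to0^+}t^{-k}m_t^*\phi^U$.
\item $\Psi$ is gauge invariant, and $\Psi(h^*\mathbf j)=(d_0h)^*\Psi(\mathbf j)$ for every germ $h$ of a diffeomorphism fixing $0$.
\item For fixed $\alpha_0$, $\Psi$ is a weighted homogeneous polynomial of degree $k$ in $\alpha_1,\omega_0,\omega_1$, with weights $1,1,2$.
\end{enumerate}
\end{Proposition}

\proof
Take forms with jet $\mathbf j\in\mathcal J$. Let $e$ be the embedding \eqref{eq:embedding} of a neighborhood of $0$ into $X=\mathbf X_n$, followed by the translation that takes the image of $0$ to the origin. Its differential $E_{\mathbf j}=d_0e$ depends only on $\mathbf j$, and does so smoothly. The image of $E_{\mathbf j}$ is admissible by Proposition \ref{prop:model}. Define
\[\Psi(\mathbf j)=E_{\mathbf j}^*\,\sigma_0\phi^X.\]
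Smoothness follows from Proposition \ref{prop:symbol}(3). Property (1) follows from Proposition \ref{prop:symbol}(2), since $\phi^U=e^*\phi^X$.

On $\mathcal J^\circ$, gauge invariance follows from (1). The second identity in (2) follows there from (1) and Proposition \ref{prop:symbol}(2), applied to $e\circ h$. Each gauge transformation and each $h$ acts continuously on $\mathcal J$, so (2) extends to $\mathcal J$ by density.

Applying (2) with $h=m_t$ and $f=t^{-1}$, we get
\[\Psi(\alpha_0,t\alpha_1,t\omega_0,t^2\omega_1)=t^k\Psi(\alpha_0,\alpha_1,\omega_0,\omega_1),\qquad t>0.\]
The left-hand side is smooth at $t=0$. Differentiating $k$ times there gives (3).
\endproof

We record a use of (2). Let $q$ be an $\R^c$-valued quadratic form on $V$, and write $q=\alpha_0\circ\tilde q$ with $\tilde q:V\to V$ quadratic. Then $h=\Id+\tilde q$ changes $\alpha_1$ to $\alpha_1+dq$, and may change $\omega_1$. It preserves $\alpha_0$, $\omega_0$ and the value of $\Psi$. We call this a \emph{quadratic substitution}.

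Write $V=\R^c\oplus H_0$, with coordinates $(z,x)$. By a linear map and a gauge transformation, any $\alpha$ can be brought to the form $dz+\sum a_i(z,x)dx_i$ with $a_i(0)=0$. The terms $z_b\,dx_i=d(z_bx_i)-x_i\,dz_b$ of its jet are removed by a quadratic substitution and a gauge transformation. The symmetric part of the terms $x_j\,dx_i$ is removed by a quadratic substitution. A last gauge transformation removes $dz$ from $\omega$. Thus $\Psi$ is determined by its values $\Psi(L,\omega_0,\omega_1)$ on the jets
\begin{equation}\label{eq:normal}
\alpha=dz+\tfrac12L(x,dx),\qquad\omega=\omega_0+\omega_1\ \text{ free of }dz.
\end{equation}

\subsection{Degree one}

\begin{Proposition}\label{prop:one}
If $k=1$, then $\Psi=0$.
\end{Proposition}

\proof
Pulled back to $V\times(V^*\setminus0)$, the defining current of an element of $\Val_1^{-\infty}(V)$ has the form $f(\xi)\,\lambda\wedge\iota_\xi\vol$. Here $\lambda$ is the Liouville form, $\vol$ is a constant volume form on $V^*$, and $f$ is a scalar generalized function. By Proposition \ref{prop:Psi}, on the jets \eqref{eq:normal} the function $f$ is independent of $\omega_1$, and $(L,\omega_0)\mapsto f$ is linear and $\SL(H_0)$-equivariant. The source of this map is a sum of copies of $\wedge^2H_0^*$.

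For $i\ne j$, let $\mathcal L_{ij}$ be the Lie derivative along $x_j\partial/\partial x_i$. On functions of $\xi$ it acts by $-\xi_i\partial/\partial\xi_j$. Hence $\mathcal L_{13}\mathcal L_{24}-\mathcal L_{14}\mathcal L_{23}$ annihilates every $f$. The same operator takes $dx_1\wedge dx_2$ to $2dx_3\wedge dx_4$. So our map has a non-zero kernel on each copy of the irreducible module $\wedge^2H_0^*$, and therefore vanishes.
\endproof

\subsection{The support of the symbol}

\begin{Lemma}\label{lem:stretch}
Let $(y,x)\in\R\times\R^{n-1}$ be any linear coordinates on $V$. Put $v=\partial/\partial y$ and $R_t(y,x)=(ty,x)$. Then $R_t^*\Psi(\mathbf j)$ is weakly bounded for $t\ge1$, locally uniformly on $\{\mathbf j\in\mathcal J:\alpha_0(v)\ne0\}$.
\end{Lemma}

\proof
All the normalizations below can be chosen to depend continuously on $\mathbf j$, locally. By a gauge transformation, arrange that $\alpha(v)=(1,0,\dots,0)$ and $\iota_v\omega=0$ identically. On the level of $1$-jets,
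\[\alpha^1=dy+\sum a_i(y,x)dx_i,\qquad\omega=\sum b_{ij}(y,x)dx_i\wedge dx_j,\]
with affine coefficients.

If $c\ge2$, the other components have the form $\alpha^b=\sum a_i^b(x)dx_i+y\,d\mu_b$, where $\mu_b$ is a linear function of $x$. Add $\mu_b\alpha^1$ to $\alpha^b$, and remove the resulting term $d(y\mu_b)$ by a quadratic substitution. Now the jets of $\alpha^2,\dots,\alpha^c$ involve neither $y$ nor $dy$.

By Proposition \ref{prop:Psi}(2), $R_t^*\Psi(\mathbf j)$ is the value of $\Psi$ on the jet
\[\Big(dy+t^{-1}\sum a_i(ty,x)dx_i,\ \alpha^2,\dots,\alpha^c\Big),\qquad t^{-1}\sum b_{ij}(ty,x)dx_i\wedge dx_j.\]
This jet is an affine function of $t^{-1}$, and it lies in $\mathcal J$ for all $t^{-1}\in[0,1]$. The lemma follows from the continuity of $\Psi$ on $\mathcal J$.
\endproof

\begin{Proposition}\label{prop:support}
Let $k\ge2$ and $\mathbf j\in\mathcal J$. Then $T(\Psi(\mathbf j))$ is supported on the set of $\xi$ with $\Ker\xi\subset\Ker\alpha_0$. In particular, $\Psi=0$ if $c\ge2$.
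\end{Proposition}

\proof
Suppose $\xi_0(v_0)=0$ and $\alpha_0(v_0)\ne0$. Choose an open neighborhood $O$ of $v_0$, and a compact neighborhood $G$ of the identity in $\GL^+(V)$, such that $\alpha_0(gv)\ne0$ for $g\in G$ and $v\in O$. The set $\Omega=\{\xi\ne0:O\cap\Ker\xi\ne\emptyset\}$ is an open neighborhood of $\xi_0$.

For a smooth function $\rho$ supported in $G$, put
\[T_\rho=\int T(g^*\Psi(\mathbf j))\rho(g)\,dg=\int T(\Psi(g^*\mathbf j))\rho(g)\,dg,\]
viewed as a form on $V\times(V^*\setminus0)$. It is smooth, because it is translation-invariant and $\GL^+(V)$ is transitive on $V^*\setminus0$. It is primitive at every point, because $\lambda\wedge T_\rho=0$ and $dT_\rho=0$. It suffices to show that $T_\rho$ vanishes over $\Omega$, since $\rho$ can then run through an approximate identity.

Fix $\xi\in\Omega$ and $v\in O\cap\Ker\xi$. Choose coordinates $(y,x)$ with $v=\partial/\partial y$, and let $(\zeta,\xi')$ be the dual coordinates. By Lemma \ref{lem:stretch}, $R_t^*T_\rho$ is weakly bounded for $t\ge1$. Hence $t^{-1}R_t^*T_\rho\to0$ weakly as $t\to\infty$.

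On the other hand, $R_t$ acts by $(y,x,\zeta,\xi')\mapsto(ty,x,\zeta/t,\xi')$. On $\{\xi'\ne0\}$, the form $t^{-1}R_t^*T_\rho$ therefore converges locally uniformly to the sum of those terms of $T_\rho$ which contain $dy$ but not $d\zeta$, with coefficients evaluated at $(0,\xi')$. So these terms vanish at $\xi$. If $W$ is a $k$-plane containing $v$, all the other terms vanish on $W\oplus W^\perp$, because $dx_i(v)=0$ and $d\zeta|_{W^\perp}=0$.

We have shown that $T_\rho|_\xi$ vanishes on $W\oplus W^\perp$ whenever $W$ meets $O\cap\Ker\xi$. Since $k\ge2$, those such $W$ which are transversal to $\Ker\xi$ form a non-empty open subset of $\Gr_k(V)$. By Lemma \ref{lem:primitive}(2), $T_\rho|_\xi=0$.
\endproof

\subsection{Corank one}

\begin{Proposition}\label{prop:count}
Let $c=1$. As $\phi$ ranges over $\mathcal F_k$, the maps $\Psi$ form a space of dimension at most $d_k$.
\end{Proposition}

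\proof
By Proposition \ref{prop:one} we may assume $k\ge2$. Consider a jet of the form \eqref{eq:normal}. By Proposition \ref{prop:support}, the defining current of $\Psi(L,\omega_0,\omega_1)$ is a sum $T^++T^-$, with $T^\pm$ supported at $\xi=\pm dz$. The reflection $z\mapsto-z$, combined with the gauge transformation $f=-1$, preserves the set of jets \eqref{eq:normal} and exchanges $\pm dz$. Hence $\Psi$ is determined by the function $T^+(L,\omega_0,\omega_1)$. We use the coordinates $(z,x,p)$ on $U^+$, in which $\lambda=dz-\sum p_idx_i$.

\textit{Step 1.} We show that $T^+=DS_2$, where $S_2$ is a finite linear combination of the forms
\begin{equation}\label{eq:monomials}
\partial^\nu\delta(p)\,dx_I\wedge dp_J,\qquad|I|=k,\quad|J|=m-k.
\end{equation}
Let $\mathcal K^{i,j}$ be the span of the forms $\partial^\nu\delta(p)\,dx_I\wedge dp_J$ with $|I|=i$ and $|J|=j$. The Lie derivative along $\sum p_i\partial/\partial p_i$ multiplies such a form by $j-m-|\nu|$. By Cartan's formula, every closed element of $\mathcal K^{i,j}$ with $j<m$ lies in $d\mathcal K^{i,j-1}$.

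We have $T^+=\lambda\wedge S$ with $S\in\mathcal K^{k-1,m-k+1}$, and $dT^+=0$ gives $dS=0$ and $d\lambda\wedge S=0$. Since $m-k+1<m$, we can write $S=dS_1$ with $S_1\in\mathcal K^{k-1,m-k}$. The form $d\lambda\wedge S_1\in\mathcal K^{k,m-k+1}$ is closed, so it equals $dS_2$ with $S_2\in\mathcal K^{k,m-k}$. Then
\[T^+=\lambda\wedge dS_1=d(S_2-\lambda\wedge S_1)=DS_2.\]

\textit{Step 2.} The dilation $h_t(z,x)=(t^2z,tx)$ lifts to $(z,x,p)\mapsto(t^2z,tx,tp)$. Pull-back by this map commutes with $D$ and multiplies \eqref{eq:monomials} by $t^{-|\nu|}$. Thus $h_t^*T^+$ is a finite sum $\sum_{j\ge0}t^{-j}T_j$, where $T_0$ belongs to
\[\mathcal E=\{D(\delta(p)\Theta):\Theta\text{ a constant form of bidegree }(k,m-k)\text{ in }dx,dp\}.\]
By Proposition \ref{prop:Psi}(2) with $f=t^{-2}$, we also have
\[h_t^*T^+(L,\omega_0,\omega_1)=T^+(L,\omega_0,t^{-2}h_t^*\omega_1)\longrightarrow T^+(L,\omega_0,0)\qquad(t\to0^+).\]
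Hence $T_j=0$ for $j>0$. It follows that $T^+$ is independent of $\omega_1$ and takes values in $\mathcal E$.

\textit{Step 3.} The operator $D$ annihilates multiples of $d\lambda$, and $\delta(p)dp$ is invariant under $\GL^+(H_0)$. By Lemma \ref{lem:primitive}(1), $\mathcal E$ is a quotient of the irreducible $\GL^+(H_0)$-module $S_{(2^k)}H_0^*$. By Proposition \ref{prop:Psi}, $T^+$ is a $\GL^+(H_0)$-equivariant homogeneous polynomial of degree $k$ in $(L,\omega_0)$. That is, it is an element of
\[\Hom_{\GL^+(H_0)}\big(\Sym^k(\wedge^2H_0^*\oplus\wedge^2H_0^*),\,\mathcal E\big).\]
By Lemma \ref{lem:multiplicity}, this space has dimension at most $d_k$.
\endproof

\subsection{Conclusion of the proofs}\label{sub:end}

\begin{Proposition}\label{prop:graded}
We have $\mathcal F_0=\R\chi\oplus\mathcal F_1$. For $k\ge1$, the dimension of $\mathcal F_k/\mathcal F_{k+1}$ is at most $d_k$ if $c=1$, and is zero if $c\ge2$.
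\end{Proposition}

\proof
By Proposition \ref{prop:model}, $C(\phi^{\mathbf X_N})$ is constant. Any two objects embed locally into the same $\mathbf X_N$, and $C$ commutes with restriction. So $C(\phi^M)$ is one and the same constant for all $M$. This proves the first claim.

Let $k\ge1$, let $d$ be the asserted bound, and let $\mathcal G\subset\mathcal F_k$ be a subspace of dimension $d+1$. We must show that $\mathcal G\cap\mathcal F_{k+1}\ne0$. This intersection is the intersection of the decreasing sequence of subspaces
\[\mathcal G_N=\{\phi\in\mathcal G:\phi^M\in\cW_{k+1}(M)\text{ whenever }\dim M\le N\},\]
so it suffices to prove that $\mathcal G_N\ne0$ for large $N$.

Take $n=\dim\mathbf X_N$. By Propositions \ref{prop:one}, \ref{prop:support} and \ref{prop:count}, some non-zero $\phi\in\mathcal G$ has $\Psi=0$ in dimension $n$. Apply Proposition \ref{prop:Psi}(1) to charts of $\mathbf X_N$ itself. In view of \eqref{eq:scaling}, all symbols of the tame valuation $\phi^{\mathbf X_N}$ vanish. By Proposition \ref{prop:symbol}(1), $\phi^{\mathbf X_N}\in\cW_{k+1}(\mathbf X_N)$. Every object of dimension at most $N$ embeds locally in $\mathbf X_N$, and restriction preserves the filtration. Hence $\phi\in\mathcal G_N$.
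\endproof

\begin{proof}[Proof of Theorem \ref{main:uniqueness}]
Let $\mathbf C=\catDH$. By Corollary \ref{cor:independent}, the $d_{2l}$ functors $\phi_{l;a,b}$ with $a\le b$ are linearly independent in $\mathcal F_{2l}/\mathcal F_{2l+1}$. By Proposition \ref{prop:graded} they form a basis of this quotient, and $\mathcal F_{2l+1}=\mathcal F_{2l+2}$. Given a Weyl functor $\phi$, there are therefore unique constants $c_{l;a,b}$ such that, for every $l_0$,
\[\phi-\sum_{l\le l_0}\sum_{a\le b}c_{l;a,b}\phi_{l;a,b}\in\mathcal F_{2l_0+2}.\]
Since $\cW_k(M)=0$ for $k>\dim M$, this proves the first statement.

A Weyl functor on $\preDH$ agrees on $\catDH$ with a unique such series. The difference is a Weyl functor on $\preDH$ that vanishes on every $X_N$. By Theorem \ref{main:embedding}, applied locally, it vanishes everywhere.

Finally, on DH manifolds of dimension $2n+1$ the terms with $l>n$ vanish. A series that vanishes on all these manifolds also vanishes on the manifolds $M_\kappa$ of dimension at most $2n+1$, since $M_\kappa$ embeds in $M_{(\kappa,0,\dots,0)}$. By Corollary \ref{cor:independent} and induction on $l$, its coefficients with $l\le n$ are zero. The required dimension is thus $\sum_{l=0}^n\binom{l+2}{2}=\binom{n+3}{3}$.
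\end{proof}

\begin{proof}[Proof of Theorem \ref{main:distributions}]
(1) A Weyl functor on $\Dist_1$ defines one on $\preDH$ by forgetting $\omega$. Expand it by Theorem \ref{main:uniqueness}, and evaluate on objects with $\omega=0$. Only the terms $\phi_{l;0,0}$ remain. By Lemma \ref{lem:nonzero}, $\phi_{l;0,0}\ne0$ on a contact manifold of dimension $2l+1$, where all later terms vanish. So the coefficients are determined successively by the values on contact manifolds.

The form $\alpha\wedge(d\alpha)^l$ vanishes at $x$ if and only if $L_x^l=0$. If this holds for all $x$, then $\phi_{l;0,0}=0$ by definition. Otherwise there is a germ of a transversal submanifold of dimension $2l+1$ on which $L^l\ne0$. The restriction of $\phi_{l;0,0}$ to it is non-zero by Proposition \ref{prop:weyl} and Lemma \ref{lem:nonzero}. The last assertion of (1) is then the theorem of Frobenius.

(2) For distributions of step two, Proposition \ref{prop:graded} gives $\mathcal F_1=\bigcap_k\mathcal F_k=0$, so $\mathcal F_0=\R\chi$. Every distribution of corank $c$ embeds locally in some $(Y_N)^c$, which has step two. The statement for $\Dist_c$ follows by restriction.
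\end{proof}

\end{document}
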